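\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\core}{\mathcal{K}^\star}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\search}{\mathtt{search}}
\newcommand{\val}{\mathtt{value}}

\begin{document}

\title{{\bf SPRIGHT} Revisited: A Short and Self-Contained Proof\\ for the Noisy Sparse Walsh-Hadamard Transform}
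\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery, from noisy samples, of a length-$N$ signal whose Walsh-Hadamard Transform (WHT) has $K=O(N^\delta)$ non-zero coefficients, where $0<\delta<1$. With their SPRIGHT framework, Li, Bradley, Pawar and Ramchandran showed that $O(K\log N)$ samples and $O(K\log^2N)$ operations suffice when the support is uniformly random and the signal-to-noise ratio is constant. Their proof combines density evolution, martingale concentration, graph expansion, separate designs for four ranges of $\delta$, and bounds on five kinds of detection error.

We give a short proof of the same guarantee, with failure probability $O(1/K)$ and one design for all $\delta$. A single count of walks shows that two fixed hash functions peel almost the whole support, so that a constant number of random ones finish the job. The decoder never tests whether a bin holds one coefficient. It checks each proposed index against a median estimator that is exact at all $N$ indices at once. The proof relies on no result from earlier papers.
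\end{abstract}

\section{Introduction}
The Walsh-Hadamard Transform (WHT) is the Fourier transform of the Boolean cube. It is a standard tool in signal processing, and it also describes set functions, decision trees and graph cuts, whose spectra are often sparse. The fast WHT reads all $N$ samples and takes $O(N\log N)$ operations. When only $K\ll N$ coefficients are non-zero, one would like both costs to be close to $K$, even if the samples are noisy.

\subsection{Motivation and Contributions}
The main theorem of Li, Bradley, Pawar and Ramchandran \cite{spright} achieves this for random supports. Subsampling hashes the spectrum into $O(K)$ bins. A \emph{peeling decoder} then repeatedly finds a coefficient that is alone in some bin and subtracts it from all its bins. The algorithm is natural, but its analysis is long. We shorten it in three places.
\begin{itemize}
\item \emph{Peeling.} For large $\delta$, different linear hashes of a random index cannot be independent. In \cite{spright} this leads to a case analysis in $\delta$, on top of density evolution, concentration and expansion. We use the randomness of the support for only \emph{two} hashes, whose dependence is captured by one number. Counting walks in a graph shows that they leave a polynomially small fraction of the support, and pairwise collision bounds deal with the rest.
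\item \emph{Detection.} We do not classify bins. Each bin proposes an index, and a separate estimator returns the exact coefficient there. Wrong proposals are harmless, so the observations of bins with several coefficients are never analyzed.
\item \emph{Coding.} A short greedy code, decoded by table lookup, replaces the expander or LDPC codes of \cite{spright}.
\end{itemize}

\subsection{Notation and Organization}
Let $N=2^n$. Boldface lowercase letters are binary column vectors, whose sums and inner products $\ip{\cdot}{\cdot}$ are taken over $\GF$. An \emph{operation} is an arithmetic step or comparison on reals, a bit operation, an exclusive-or of two $n$-bit words, or a memory access. Hidden constants depend only on the constants in Assumption~\ref{ass}.

Section~\ref{sec:main} states the theorem and Section~\ref{sec:example} illustrates the idea. Section~\ref{sec:framework} describes the decoder, and Section~\ref{sec:detection} describes its two subroutines. The appendices prove the three theorems.

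\section{Problem Setup and Main Results}\label{sec:main}

\subsection{Problem Setup}
The unknown spectrum is $X\in\mathbb{R}^N$, with support $\cK\subseteq\GF^n$. The algorithm may read any of the samples
\begin{equation}\label{eq:model}
u[\bm]=\frac{1}{\sqrt N}\sum_{\bk\in\GF^n}(-1)^{\ip{\bm}{\bk}}X[\bk]+w[\bm],\qquad \bm\in\GF^n,
\end{equation}
where the $w[\bm]$ are i.i.d.\ $\mathcal N(0,\sigma^2)$ and independent of $X$. The WHT is orthogonal, so the spectrum of $u$ is $X+W$, where the $W[\bk]$ are again i.i.d.\ $\mathcal N(0,\sigma^2)$. The hypotheses are those of \cite{spright}, and as there the parameters are known to the algorithm.

\begin{ass}\label{ass}\leavevmode
\begin{itemize}
\item[\bf A1] The support $\cK$ is formed by $K$ uniform draws from $\GF^n$, with or without replacement.
\item[\bf A2] $K=O(N^\delta)$ for a fixed $0<\delta<1$.
\item[\bf A3] $X[\bk]=\pm\rho$ for $\bk\in\cK$. (The signs are random in \cite{spright}. Here they may be arbitrary.)
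\item[\bf A4] $\SNR=K\rho^2/(N\sigma^2)$ is any fixed positive constant.
\end{itemize}
\end{ass}

\noindent From {\bf A1} we use only that $|\cK|\le K$ and that, under either way of drawing,
\begin{equation}\label{eq:spread}
\Pr(\cS\subseteq\cK)\le (K/N)^{|\cS|}\qquad\text{for every fixed }\cS\subseteq\GF^n.
\end{equation}

\subsection{Main Result}
Let $M$ be the number of samples read and $T$ the number of operations. The output $\widehat X$ is a list of index-value pairs. The failure probability $\mathbb{P}_F=\Pr(\widehat X\ne X)$ is taken over the signal, the noise and the random choices of the algorithm.

\begin{thm}[cf.\ {\cite[Theorem 1]{spright}}]\label{thm:main}
Under Assumption~\ref{ass}, for every $0<\delta<1$, Algorithm~\ref{alg} recovers $X$ exactly from non-adaptive samples, with $\mathbb{P}_F=O(1/K)$. This holds for each of two designs:
\begin{itemize}
\item the {\bf Sample Optimal (SO)} design, with $M=O(K\log N)$ and $T=O(K\log^2N)$;
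\item the {\bf Near Sample Optimal (NSO)} design, which reads indices by majority votes, with $M=O(K\log^2N)$ and $T=O(K\log^3N)$.
\end{itemize}
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rmk}
We keep the architecture of \cite{spright}, namely subsampling, coded offsets and peeling. The subsampling matrices, the code and the verification step are chosen differently, to make the proof short. Our constants are large. We do not recover the small explicit oversampling ratios of \cite[Theorem 2]{spright}, which are not part of the main theorem.
\end{rmk}

\subsection{Related Work}
Peeling an aliased spectrum was developed for the discrete Fourier transform by Pawar and Ramchandran \cite{ffast}, and for the noiseless WHT by Scheibler, Haghighatshoar and Vetterli \cite{shv}. The noisy framework of \cite{spright} has since been adapted to Pauli channels \cite{hyf} and to non-binary alphabets \cite{qsft,gfast}. The proofs in \cite{qsft,gfast} retain density evolution, martingales and expansion, and refer to \cite{spright} for $\delta>1/3$. For arbitrary signals, the algorithm of Amrollahi et al.\ \cite{azkk} takes $O(K\log N(\log\log N)^2)$ samples (see the comparison in \cite{cl}), and that of Cheraghchi and Lyu \cite{cl} takes $O(K\log K\log N)$. Neither gives the SO bounds.

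Most of our ingredients have a history. Our first two hashes play the role of the rows and columns in the two-dimensional algorithm of Ghazi et al.\ \cite{ghazi}. Their graph is a linear analogue of the graph in cuckoo hashing \cite{cuckoo}, where counting walks and leafless subgraphs is standard \cite{adw}. Stopping sets come from coding theory \cite{di}, and peeling in stages with hashes of limited independence appears in \cite{flos}. The median estimator is CountSketch \cite{ccf}, implemented by random linear hashing as in \cite{gl,azkk}. Separating location from estimation is common in sparse Fourier algorithms \cite{hikp}. Reading a bit from a pair of offsets is as in \cite{gl,spright}, and protecting an index by a code is as in \cite{glps,spright}. Our code is the Gilbert--Varshamov code \cite{varshamov}, kept short enough for brute force like an inner code of Forney \cite{forney}.

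What we add is the combination of two fixed hashes with a few random ones, its analysis for all $\delta$ through Lemma~\ref{lem:core}, and the observation that an exact estimator removes bin classification at no asymptotic cost.

\section{Main Idea: A Simple Example}\label{sec:example}
Take $n=4$ and $\cK=\{0000,\,0001,\,0100,\,0101,\,1001\}$. Hash each index once by its first two bits and once by its last two bits, and draw it as an edge between its two bins. Peeling removes edges that have an end of degree one. Here it removes $1001$, the only index that begins with $10$. The other four edges form a cycle, and peeling stops.

The third hash $\bk\mapsto(k[1]+k[4],\,k[2]+k[3])$ sends these four indices to four different bins, so peeling resumes and finishes. In general, the edges that survive two hashes are far fewer than the bins. A random hash therefore isolates any given survivor except with polynomially small probability, and a constant number of random hashes isolate them all.

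\section{The Framework: Architecture and Algorithm}\label{sec:framework}
Put $\varepsilon=2^{-24}$, and let $B=2^b$ be the least power of two with $B\ge24(1+1/\SNR)K/\varepsilon$. Then $B=\Theta(K)$, and we take $N$ large enough that $b<n$. Write $D=N/B=\Omega(N^{1-\delta})$ and $\nu^2=D\sigma^2$. By {\bf A4},
\begin{equation}\label{eq:B}
\frac KB\le\frac12\qquad\text{and}\qquad \frac{K\rho^2}{B}+\nu^2\le\frac{\varepsilon\rho^2}{24}.
\end{equation}

\subsection{Observation Generator: Hashing by Subsampling}
A \emph{hash} is a linear surjection $H(\bk)=\mathbf M^T\bk$ from $\GF^n$ to $\GF^b$. Its fibers are called \emph{bins}, and each contains $D$ indices. For an \emph{offset} $\bd\in\GF^n$, a fast WHT of $B$ samples produces the \emph{observations}
\[
U_{H,\bd}[\bj]=\frac{\sqrt N}{B}\sum_{\bz\in\GF^b}(-1)^{\ip{\bj}{\bz}}\,u[\mathbf M\bz+\bd],\qquad\bj\in\GF^b.
\]

\begin{prop}[\bf Observation Model]\label{prop:obs}
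$\displaystyle U_{H,\bd}[\bj]=\sum_{\bk:\,H(\bk)=\bj}(X[\bk]+W[\bk])(-1)^{\ip{\bd}{\bk}}$.
\end{prop}
\begin{proof}
Expand $u$ in its spectrum. The sum $\sum_{\bz}(-1)^{\ip{\bj+H(\bk)}{\bz}}$ is $B$ if $H(\bk)=\bj$, and is $0$ otherwise.
\end{proof}

A \emph{random hash} has $\mathbf M^T=[\,\mathbf I_b\ \ \mathbf A\,]$ with $\mathbf A$ uniform in $\GF^{b\times(n-b)}$. It satisfies
\begin{equation}\label{eq:collide}
\Pr\big(H(\bk)=H(\bk')\big)\le 1/B\qquad\text{for }\bk\ne\bk',
\end{equation}
since $H(\bk+\bk')$ is uniform if $\bk$ and $\bk'$ differ in their last $n-b$ bits, and is non-zero otherwise.

\subsection{Reconstruction Engine: Peeling with Verification}
The decoder works on $C$ \emph{groups} of bins, given by hashes $H_1,\dots,H_C$. Each bin stores its observations at $2P$ offsets. A bin is a \emph{single-ton} when it contains exactly one element of $\cK$ that has not been subtracted. Section~\ref{sec:detection} supplies the offsets and two routines: $\search$ proposes an index from the current observations of a bin, and $\val(\bk)$ estimates $X[\bk]$ from separate observations that are never modified.

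\begin{algorithm}[ht]
\caption{Peeling with Verification}\label{alg}
\begin{algorithmic}
\STATE Compute all observations, and put all $CB$ bins in a queue.
\WHILE{the queue is non-empty and fewer than $K$ indices are recorded}
\STATE Take a bin from the queue. Set $\bk=\search(\text{bin})$ and $v=\val(\bk)$.
\IF{$v\ne0$ and $\bk$ is not yet recorded}
\STATE Record $\widehat X[\bk]=v$.
\STATE For each group $c$ and each of its offsets $\bd$, subtract $v(-1)^{\ip{\bd}{\bk}}$ from $U_{H_c,\bd}[H_c(\bk)]$.
\STATE Add the $C$ bins containing $\bk$ to the queue.
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\subsection{Subsampling Design and Peeling Guarantee}
\begin{defi}\label{def:hash}
Let $R=\lceil2/(1-\delta)\rceil$ and $C=R+2$. The hash $H_1$ returns the first $b$ bits of $\bk$, and $H_2$ returns the last $b$ bits. These two windows may overlap. The remaining $H_3,\dots,H_C$ are independent random hashes.
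\end{defi}

A \emph{stopping set} is a non-empty $\cS\subseteq\cK$ such that none of the $CB$ bins contains exactly one element of $\cS$.

\begin{thm}[\bf No Stopping Sets]\label{thm:peel}
For the hashes of Definition~\ref{def:hash}, a stopping set exists with probability $O(1/K)$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:peel}.
\end{proof}

\section{Robust Search and Verification}\label{sec:detection}

\subsection{Performance Guarantees}
\begin{thm}\label{thm:noise}
Fix $X$ and $H_1,\dots,H_C$. In both the SO and the NSO design, with probability $1-O(1/K)$, the routines of Definitions~\ref{def:value} and~\ref{def:search} have the following properties.
\begin{enumerate}
\item[(i)] $\val(\bk)=X[\bk]$ for every $\bk\in\GF^n$.
\item[(ii)] For every bin and every $\bk\in\cK$ in it, $\search$ returns $\bk$ once the other elements of $\cK$ in that bin have been subtracted with their true values.
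\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:noise}.
\end{proof}

\subsection{Verification: A Median Estimator}
\begin{defi}\label{def:value}
Draw $n$ further random hashes $H'_r$ and $n$ uniform offsets $\bd_r$, all independently. Then $\val(\bk)$ is the element of $\{-\rho,0,\rho\}$ nearest to the median of
\[
Y_r(\bk)=(-1)^{\ip{\bd_r}{\bk}}\,U_{H'_r,\bd_r}[H'_r(\bk)],\qquad r=1,\dots,n.
\]
\end{defi}

\subsection{Single-ton Search: The NSO and SO Designs}
Let $t=\lceil\frac18\log_2(Kn)\rceil$ and $L=8t$, so that $1\le t\le n$ and $Kn\le2^L\le256Kn$.

\begin{prop}\label{prop:code}
In $O(Kn^2)$ operations one can build a linear code $\GF^t\to\GF^L$ and a lookup table that decodes it from any $t$ or fewer errors.
\end{prop}
\begin{proof}
A Hamming ball of radius $2t$ contains at most $4^t\sum_i\binom Li2^{-i}=4^t(3/2)^{8t}<2^{7t}$ words, so $2^t$ such balls cannot cover $\GF^L$. We can therefore pick $t$ generators in turn, each at distance more than $2t$ from the span of the earlier ones. The code has minimum distance more than $2t$. Label the disjoint radius-$t$ balls around the codewords by their messages, and all other words by $\mathbf 0$. A new generator $\bz$ changes the set $F$ of forbidden words to $F\cup(F+\bz)$, so the whole construction takes $O(L2^L)$ operations.
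\end{proof}

We cut $\bk$ into at most $n$ blocks and encode each block into $L$ bits, in one of two ways.
\begin{itemize}
\item \emph{The NSO design.} A block is one bit, repeated $L$ times and decoded by majority. The total length is $P=Ln=O(n^2)$.
\item \emph{The SO design.} A block has $t$ bits, the last one padded with zeros, and is encoded by Proposition~\ref{prop:code}. The total length is $P=L\lceil n/t\rceil\le16n$.
\end{itemize}
Either encoding is linear, so it has the form $\bk\mapsto(\ip{\bg_1}{\bk},\dots,\ip{\bg_P}{\bk})$. Its decoder takes $O(P)$ operations, and it is correct if each block has at most $t$ errors.

\begin{defi}\label{def:search}
Draw $\ba_1,\dots,\ba_P$ independently and uniformly from $\GF^n$. Each of the $C$ groups uses the $2P$ offsets $\ba_p$ and $\ba_p+\bg_p$. Given a bin, $\search$ sets $y_p=1$ if its current observations at $\ba_p$ and $\ba_p+\bg_p$ have a negative product, and $y_p=0$ otherwise. It returns the decoding of $(y_1,\dots,y_P)$.
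\end{defi}

\section{Conclusions}
We have reproved the sample and time bounds of SPRIGHT for every sub-linear sparsity and every constant SNR. The randomness of the support is used once, to count walks in a graph. The Gaussian noise is also used once, to bound the noise energy of each bin. The remaining probability estimates follow from Markov's inequality and union bounds over the choices of the algorithm.

\begin{thebibliography}{99}\small
\bibitem{spright} X.~Li, J.~K. Bradley, S.~Pawar and K.~Ramchandran, ``SPRIGHT: A fast and robust framework for sparse Walsh-Hadamard transform,'' arXiv:1508.06336, 2015.
\bibitem{ffast} S.~Pawar and K.~Ramchandran, ``Computing a $k$-sparse $n$-length discrete Fourier transform using at most $4k$ samples and $O(k\log k)$ complexity,'' in \emph{Proc. ISIT}, 2013.
\bibitem{shv} R.~Scheibler, S.~Haghighatshoar and M.~Vetterli, ``A fast Hadamard transform for signals with sub-linear sparsity in the transform domain,'' arXiv:1310.1803, 2013.
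\bibitem{hyf} R.~Harper, W.~Yu and S.~T. Flammia, ``Fast estimation of sparse quantum noise,'' arXiv:2007.07901, 2020.
\bibitem{qsft} Y.~E. Erginbas, J.~S. Kang, A.~Aghazadeh and K.~Ramchandran, ``Efficiently computing sparse Fourier transforms of $q$-ary functions,'' arXiv:2301.06200, 2023.
\bibitem{gfast} D.~Tsui, K.~Talreja and A.~Aghazadeh, ``Efficient algorithm for sparse Fourier transform of generalized $q$-ary functions,'' arXiv:2501.12365, 2025.
\bibitem{azkk} A.~Amrollahi, A.~Zandieh, M.~Kapralov and A.~Krause, ``Efficiently learning Fourier sparse set functions,'' in \emph{Proc. NeurIPS}, 2019.
\bibitem{cl} M.~Cheraghchi and J.~Lyu, ``A nonadaptive sparse Fourier transform in every dimension,'' arXiv:2611.25334, 2026.
\bibitem{ghazi} B.~Ghazi, H.~Hassanieh, P.~Indyk, D.~Katabi, E.~Price and L.~Shi, ``Sample-optimal average-case sparse Fourier transform in two dimensions,'' in \emph{Proc. Allerton}, 2013.
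\bibitem{cuckoo} R.~Pagh and F.~F. Rodler, ``Cuckoo hashing,'' \emph{J. Algorithms}, vol.~51, 2004.
\bibitem{adw} M.~Aum\"uller, M.~Dietzfelbinger and P.~Woelfel, ``Explicit and efficient hash families suffice for cuckoo hashing with a stash,'' arXiv:1204.4431, 2012.
\bibitem{di} C.~Di, D.~Proietti, I.~E. Telatar, T.~J. Richardson and R.~L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{flos} N.~Fleischhacker, K.~G. Larsen, M.~Obremski and M.~Simkin, ``Invertible Bloom lookup tables with less memory and randomness,'' arXiv:2306.07583, 2023.
\bibitem{ccf} M.~Charikar, K.~Chen and M.~Farach-Colton, ``Finding frequent items in data streams,'' in \emph{Proc. ICALP}, 2002.
\bibitem{gl} O.~Goldreich and L.~A. Levin, ``A hard-core predicate for all one-way functions,'' in \emph{Proc. STOC}, 1989.
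\bibitem{hikp} H.~Hassanieh, P.~Indyk, D.~Katabi and E.~Price, ``Nearly optimal sparse Fourier transform,'' in \emph{Proc. STOC}, 2012.
\bibitem{glps} A.~C. Gilbert, Y.~Li, E.~Porat and M.~J. Strauss, ``Approximate sparse recovery: Optimizing time and measurements,'' in \emph{Proc. STOC}, 2010.
\bibitem{varshamov} R.~R. Varshamov, ``Estimate of the number of signals in error correcting codes,'' \emph{Dokl. Akad. Nauk SSSR}, vol.~117, 1957.
\bibitem{forney} G.~D. Forney, \emph{Concatenated Codes}. MIT Press, 1966.
\end{thebibliography}

\appendix
\section*{Appendices}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
\emph{Correctness.} With probability $1-O(1/K)$ there is no stopping set (Theorem~\ref{thm:peel}) and both parts of Theorem~\ref{thm:noise} hold. Assume this. By (i), the decoder records and subtracts only elements of $\cK$, each with its true value. Suppose that the set $\cS$ of unrecorded elements of $\cK$ is non-empty at the end. Then the decoder stopped with an empty queue, so every bin was examined after its last change. Since $\cS$ is not a stopping set, some bin contains exactly one $\bk\in\cS$. By (ii) and (i), the last examination of that bin recorded $\bk$, a contradiction. Hence $\widehat X=X$.

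\emph{Cost.} Note that $P\ge n$. There are $2CP+n$ transforms of size $B$. They read $O(KP)$ samples and take $O(KPn)$ operations, including the listing of sample positions. Drawing the hashes and offsets and building the code also take $O(KPn)$ operations. The loop runs at most $CB+CK=O(K)$ times. A hash value or an inner product costs $O(n)$. One pass therefore spends $O(P)$ on $\search$, $O(n^2)$ on $\val$, $O(n)$ on a binary trie of the recorded indices, and $O(Pn)$ on subtraction. Thus $M=O(KP)$ and $T=O(KPn)$, with $P=O(n)$ for SO and $P=O(n^2)$ for NSO.\qed

\section{Proof of Theorem \ref{thm:peel}: No Stopping Sets}\label{app:peel}

\subsection{The Two Fixed Hashes}
Let $\Gamma$ be the bipartite multigraph whose vertices are the bins of groups $1$ and $2$, and in which each $\bk\in\GF^n$ is an edge joining its two bins. It has $N=BD$ edges, and every vertex has degree $D$. The two ends of an edge prescribe $\min(2b,n)$ of its bits. Hence two vertices are joined by at most $D/q$ edges, where
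\[
q=\min(B,D)=\Omega(K^{1-\delta}).
\]
The support $\cK$ is a random set of edges of $\Gamma$. Its \emph{core} $\core$ is the union of all subsets of $\cK$ in which no vertex has degree one. No vertex has degree one in $\core$, and $\core$ contains every stopping set.

\begin{lem}\label{lem:core}
$\E\big[|\core|^R\big]=O\big((B/q)^R\big)$.
\end{lem}
\begin{proof}
We describe each $R$-tuple $(\bk_1,\dots,\bk_R)$ of core edges by a list of $R$ entries, built in order.
\begin{itemize}
\item If $\bk_i$ has already been traversed, entry $i$ is a pointer to that edge, and its length is $\ell_i=0$.
\item Otherwise entry $i$ is a walk of some length $\ell_i\ge1$. It starts at the group-$1$ end of $\bk_i$ and traverses $\bk_i$. It follows untraversed core edges until it arrives at a vertex already visited by this walk or an earlier one.
\end{itemize}
A walk cannot get stuck before that, since a newly reached vertex has only one traversed edge and at least two core edges.

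Call a list of $R$ pointers and walks in $\Gamma$ a \emph{certificate} if no edge is traversed twice, each pointer names an earlier edge, and each walk ends at a previously visited vertex. Different tuples give different certificates. So $|\core|^R$ is at most the number of certificates whose edges all lie in $\cK$.

Count the certificates with given lengths $\ell_1,\dots,\ell_R$, of sum $\ell\ge1$. Each has $\ell$ edges and at most $2\ell$ vertices. Given the earlier entries, the number of choices for entry $i$ is at most
\[
\begin{array}{lll}
\ell&\text{if }\ell_i=0&\text{(an earlier edge),}\\[2pt]
2\ell\cdot D&\text{if }\ell_i=1&\text{(a vertex of an earlier walk, and an edge into it),}\\[2pt]
BD\cdot D^{\ell_i-2}\cdot2\ell D/q&\text{if }\ell_i\ge2&\text{(first edge, middle edges, and an edge to a visited vertex).}
\end{array}
\]
Since $q\le B$, each of these is at most $(2\ell B/q)D^{\ell_i}$. There are thus at most $(2\ell B/q)^RD^\ell$ such certificates. By \eqref{eq:spread}, each lies in $\cK$ with probability at most $(K/N)^\ell$, and $DK/N=K/B\le1/2$. At most $(\ell+1)^R$ choices of lengths have sum $\ell$, so
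\[
\E\big[|\core|^R\big]\le(B/q)^R\sum_{\ell\ge1}(\ell+1)^R(2\ell)^R\,2^{-\ell}.
\]
The series converges to a constant that depends only on $R$.
\end{proof}

\subsection{The Random Hashes}
Fix $\cK$. This fixes $\core$ and leaves $H_3,\dots,H_C$ independent. An element of a stopping set lies in $\core$, and it collides with some other element of $\core$ under each of these $R$ hashes. By \eqref{eq:collide}, a given element of $\core$ does so with probability at most $(|\core|/B)^R$. Take a union bound over at most $K$ elements and average over $\cK$. By Lemma~\ref{lem:core},
\[
\Pr(\text{a stopping set exists})\le K\,\E\big[(|\core|/B)^R\big]=O(Kq^{-R})=O(1/K),
\]
since $(1-\delta)R\ge2$.\qed

\section{Proof of Theorem \ref{thm:noise}: Search and Verification in Noise}\label{app:noise}
We use two elementary facts. For uniform $\bd\in\GF^n$ and fixed reals $\alpha_{\bk}$, orthogonality of characters gives
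\begin{equation}\label{eq:parseval}
\E\Big[\Big(\sum_{\bk}\alpha_{\bk}(-1)^{\ip{\bd}{\bk}}\Big)^2\Big]=\sum_{\bk}\alpha_{\bk}^2.
\end{equation}
For $m$ independent events, each of probability at most $\varepsilon$, a union bound over subsets gives
\begin{equation}\label{eq:amplify}
\Pr(\text{at least $m/8$ of them occur})\le2^m\varepsilon^{m/8}=4^{-m}.
\end{equation}

\subsection{Noise Energy}
The noise energy $\sum_{H_c(\bk)=\bj}W[\bk]^2$ of a bin is $\sigma^2Q$, where $Q$ is a sum of $D$ squared independent standard Gaussians. Since $\E[e^{Q/4}]=2^{D/2}$, Markov's inequality gives $\Pr(Q>2D)\le(2/e)^{D/2}$. As $D=\Omega(N^{1-\delta})$, with probability $1-O(1/N)$
\begin{equation}\label{eq:energy}
\text{each of the $CB$ bins has noise energy at most }2\nu^2.
\end{equation}
Fix such a $W$ from now on. In particular, $W[\bk]^2\le2\nu^2$ for every $\bk$, and $\|W\|^2\le2B\nu^2$.

\subsection{Proof of (i)}
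Fix $\bk$. By Proposition~\ref{prop:obs},
\[
Y_r(\bk)-X[\bk]=W[\bk]+\sum_{\bk'\ne\bk:\ H'_r(\bk')=H'_r(\bk)}(X[\bk']+W[\bk'])(-1)^{\ip{\bd_r}{\bk+\bk'}}.
\]
Average the square over $\bd_r$ using \eqref{eq:parseval}, and then over $H'_r$ using \eqref{eq:collide}. With \eqref{eq:B}, this gives
\[
\E\big[(Y_r(\bk)-X[\bk])^2\big]\le W[\bk]^2+\frac{\|X+W\|^2}{B}\le\frac{2K\rho^2}{B}+6\nu^2\le\frac{\varepsilon\rho^2}{4}.
\]
So the $n$ independent events $|Y_r(\bk)-X[\bk]|\ge\rho/2$ each have probability at most $\varepsilon$. By \eqref{eq:amplify}, except with probability $4^{-n}$, the median differs from $X[\bk]$ by less than $\rho/2$ and rounds to $X[\bk]$. A union bound over all $\bk$ shows that (i) fails with probability at most $1/N$.

\subsection{Proof of (ii)}
Fix a bin, and let $Z(\bd)=\sum_{\bk'}W[\bk'](-1)^{\ip{\bd}{\bk'}}$, summed over the indices in that bin. Call a position $p$ \emph{bad} for the bin if $|Z(\ba_p)|\ge\rho$ or $|Z(\ba_p+\bg_p)|\ge\rho$. Both offsets are uniform. By \eqref{eq:parseval}, \eqref{eq:energy} and Markov's inequality, $p$ is bad with probability at most $4\nu^2/\rho^2\le\varepsilon$, independently for different $p$. By \eqref{eq:amplify}, a given block of $L$ positions has $t$ or more bad ones with probability at most $4^{-L}\le(Kn)^{-2}$. There are $CB$ bins and at most $n$ blocks. Hence, with probability $1-O(1/K)$, every block of every bin has fewer than $t$ bad positions. This event involves only the noise and the offsets, so it does not depend on the order of peeling.

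Assume that it holds, and consider a bin from which every element of $\cK$ except $\bk$ has been subtracted exactly. Its observation at offset $\bd$ is $X[\bk](-1)^{\ip{\bd}{\bk}}+Z(\bd)$. If $p$ is not bad, the noise changes neither of the two signs compared at position $p$, so
\[
y_p=\ip{\ba_p}{\bk}+\ip{\ba_p+\bg_p}{\bk}=\ip{\bg_p}{\bk}.
\]
Thus $(y_1,\dots,y_P)$ is the encoding of $\bk$ with fewer than $t$ errors in each block, and $\search$ returns $\bk$. The three failure probabilities in this appendix add up to $O(1/K)$.\qed

\end{document}
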